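\documentclass[12pt]{article}

\usepackage{mathrsfs}
\usepackage{amssymb, amsthm, amsfonts, amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Not}[Theorem]{Notation}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\vt}{\,\bar{\otimes}\,}
\newcommand{\Li}{\mathscr{L}^{\infty}}
\newcommand{\Lt}{\mathscr{L}^{2}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bT}{\overline{\mathcal{T}}}


\begin{document}

\title{On locally compact quantum groups associated to Belavin--Drinfeld triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
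\maketitle

\begin{abstract}
\noindent The factorizable Lie bialgebra structures on a complex simple Lie algebra fall into families labelled by Belavin--Drinfeld triples. The Drinfeld--Jimbo deformation belongs to the empty triple. We construct a locally compact quantum group for every triple, in every Dynkin type and for every $0<q<1$. It is obtained by reflecting the Drinfeld double of a $q$-deformed compact Lie group along a coaction on a type $I$-factor. This factor consists of the class functions for a twisted conjugation action, and it is the nilpotency condition of Belavin and Drinfeld which makes it a factor. We determine the unitary representation category of the dual quantum group, and find that it is the one attached to the Belavin--Drinfeld dual group. For a non-empty triple, the new quantum group is not coamenable.
\end{abstract}

\noindent AMS 2020 \emph{Mathematics subject classification}: 46L67; 20G42; 17B62; 46L65

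\section*{Introduction}

\noindent A coaction of a locally compact quantum group \cite{KV} on a type $I$-factor produces a second locally compact quantum group, called its \emph{reflection} (\cite{DeC2},\cite{DeC3}). In \cite{DeC1}, De Commer obtained in this way the extended quantum $SU(1,1)$ group of Koelink and Kustermans \cite{KK} from $SU_q(2)$. He expressed the hope that the same mechanism would supply operator algebraic $q$-deformations of Lie groups of higher dimension.\\

\noindent Several non-compact deformations of higher rank are available today. Complex semisimple groups are treated by the Drinfeld double construction (\cite{PW},\cite{VY}). Totally positive parts of split real groups have been quantized at $|q|=1$ (\cite{DSSV},\cite{DJM}), and general real forms have been quantized as coideals \cite{DeC5}. All of these start from the \emph{standard} $r$-matrix. In the classification of Belavin and Drinfeld \cite{BD}, however, the standard $r$-matrix only accounts for one family out of a number which grows exponentially with the rank. The other families have been quantized algebraically, first in an example by Cremmer and Gervais \cite{CG}, and then explicitly and in general by Etingof, Schedler and Schiffmann \cite{ESS}. They have no compact real form \cite{LS}. To our knowledge, no locally compact quantum group was known for any of the non-standard families of a simple Lie algebra.\\

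\noindent In this paper we show that the reflection technique reaches \emph{all} of these families. Let us describe the ingredients. Throughout, $0<q<1$.

\subsection*{Belavin--Drinfeld data}

\noindent Let $K$ be a compact connected Lie group with complexification $G$, maximal torus $T$ and cocharacter lattice $\Lambda$. Fix an invariant inner product and a set $\Pi$ of simple roots. For $J\subseteq \Pi$, let $w_J$ be the longest element in the Weyl group of $J$.

\begin{Def}\label{DefBD} A \emph{Belavin--Drinfeld triple} is an isometric bijection $\tau:\Pi_1\rightarrow \Pi_2$ between subsets of $\Pi$ which is \emph{nilpotent}: for each $\alpha\in \Pi_1$, some iterate $\tau^k\alpha$ lies outside $\Pi_1$.

An \emph{integral Cartan parameter} for $\tau$ is an endomorphism $\phi$ of $\Lambda$ with
\begin{equation}\label{EqPhi}
\phi(\alpha^{\vee}-(\tau\alpha)^{\vee})=\alpha^{\vee},\qquad (\alpha-\tau\alpha)\circ\phi=-\tau\alpha,\qquad \textrm{for all }\alpha\in\Pi_1.
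\end{equation}
\end{Def}

\noindent Every triple has integral Cartan parameters when $K$ has connected center and simply connected derived group (Lemma \ref{LemPhi}). Examples are $U(n)$, $F_4$ and $E_8$, and every Dynkin diagram belongs to such a group. A variant for semisimple adjoint groups is given in Appendix \ref{ApB}.\\

\noindent We encode $(\tau,\phi)$ in a pair of homomorphisms. Put
\[S=-w_{\Pi}\Pi_2,\qquad x=w_{\Pi}w_S,\]
so that $x$ maps $S$ onto $\Pi_2$. Let $H$ be the compact connected Lie group with maximal torus $T$, simple roots $\alpha\circ\phi$ and simple coroots $\alpha^{\vee}-(\tau\alpha)^{\vee}$, where $\alpha\in\Pi_1$. By (\ref{EqPhi}), its Dynkin diagram is $\Pi_1$, and the maps
\[j_1=\phi,\qquad j_2=x^{-1}(\phi-1)\]
on $\Lambda$ extend to homomorphisms $j_1,j_2:H\rightarrow K$. They send the Chevalley generators at the node $\alpha$ to those at the nodes $\alpha$ and $x^{-1}\tau\alpha$ respectively. As $\tau$ preserves root lengths, the same prescription defines morphisms $H_q\rightarrow K_q$ between the standard $q$-deformations, that is, Hopf $^*$-algebra maps
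\[p_1,p_2:\mathcal{O}(K_q)\rightarrow\mathcal{O}(H_q).\]

\noindent For the Cremmer--Gervais triple of $K=U(n)$, one can take $H\cong U(n-1)\times U(1)$, with $j_1(A,z)=\mathrm{diag}(A,z)$ and $j_2(A,z)=\mathrm{diag}(A,1)$.

\subsection*{The two sides of the Manin triple}

\noindent Classically, $(\tau,\phi)$ determines a Manin triple $(\mathfrak{g}\oplus\mathfrak{g},\mathfrak{g},\mathfrak{l})$ of real Lie algebras, and hence a Poisson--Lie structure on $G$ with a dual group $L$. Both $\mathfrak{g}$ and $\mathfrak{l}$ are Lagrangian subalgebras which Drinfeld's correspondence \cite{Dri} attaches to Poisson homogeneous spaces of $K\times K$. For $\mathfrak{g}$ this space is $K$, and for $\mathfrak{l}$ it is $K\times_HK$. We recall this in Appendix \ref{ApA}. Each of the two spaces has an evident quantization, and this gives two tensor categories. The first one is well known.

\begin{Def}\label{DefG} A \emph{representation of $G_q$} on a Hilbert space $\sH$ is a pair $(\pi,Z)$, with $\pi$ a unital $^*$-representation of $\mathcal{O}(K_q)$ and $Z\in B(\sH)\vt\Li(K_q)$ a unitary representation of $K_q$, such that
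\begin{equation}\label{EqYD}
(\pi\otimes\id)\Delta(a)\,Z=Z\,(\pi\otimes\id)\Delta^{\mathrm{op}}(a),\qquad\textrm{for all }a\in\mathcal{O}(K_q).
\end{equation}
The tensor product of $(\pi_1,Z_1)$ and $(\pi_2,Z_2)$ is $((\pi_1\otimes\pi_2)\Delta,\,Z_2Z_1)$.
\end{Def}

\noindent These are the unitary representations of the Drinfeld double $G_q$ of $K_q$, which is a coamenable locally compact quantum group (\cite{PW},\cite{VY}). We write $(\cW,\Delta_{\cW})$ for its group von Neumann algebra.\\

\noindent For the second category, let $\cM$ be the W$^*$-category of unitary representations of $H_q$. For $Y\in\cM$ and representations $u,v$ of $K_q$, we write $uYv$ for the tensor product of $(\id\otimes p_1)u$, $Y$ and $(\id\otimes p_2)v$. This makes $\cM$ a bimodule category over the representation category of $K_q$.

\begin{Def}\label{DefL} We denote by $\Rep(L_q)$ the W$^*$-tensor category of \emph{bimodule endofunctors} of $\cM$. An object is a normal $^*$-functor $\Phi:\cM\rightarrow\cM$, together with unitaries $\Phi(uYv)\cong u\Phi(Y)v$ which are natural in $u,Y,v$ and compatible with tensor products in $u$ and $v$. The tensor product is composition.
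\end{Def}

\noindent In other terms, this is the category of equivariant correspondences of the quantum homogeneous space $K_q\times_{H_q}K_q$ (cf.~\cite{DY},\cite{DDR}). For $H=K$, the same definition returns the representations of $G_q$ \cite{NY}, and its analogue for quantum symmetric spaces is the quantization of real forms in \cite{DeC5}.\\

\noindent A priori, $\Rep(L_q)$ is only a tensor category, with no quantum group underneath. To quantize the Manin triple, we ask for \emph{one} locally compact quantum group which has the first category on its own side and the second on the side of its dual. Our main result provides it.

\begin{Theorem}\label{TheoMain} Let $\tau$ be a Belavin--Drinfeld triple with integral Cartan parameter $\phi$. There exists a locally compact quantum group $G_q^{\tau,\phi}$ with the following properties.
\begin{enumerate}
\item Its group von Neumann algebra $(P,\Delta_P)$ is connected to $(\cW,\Delta_{\cW})$ by a linking weak von Neumann bialgebra. In particular, $P$ and $\cW$ have equivalent tensor categories of normal representations.
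\item The unitary representations of the dual of $G_q^{\tau,\phi}$ form a W$^*$-tensor category equivalent to $\Rep(L_q)$.
\item If $\Pi_1\neq\emptyset$, then $G_q^{\tau,\phi}$ is not coamenable.
\end{enumerate}
\end{Theorem}

\noindent The third point shows that $G_q^{\tau,\phi}$ differs from $G_q$. It matches the classical picture: $L$ is solvable for the empty triple, and has a Levi factor of type $\Pi_1$ in general. We stress that the first two points are the sense in which we identify $G_q^{\tau,\phi}$ as a quantization. We do not give a presentation by unbounded generators, and we prove no statement about the limit $q\rightarrow1$.

\subsection*{Twisted class functions}

\noindent The type $I$-factor behind Theorem \ref{TheoMain} is the algebra of functions on $K_q$ which are invariant under the twisted conjugation $k\mapsto j_1(h)kj_2(h)^{-1}$. Although conjugation is not an action by algebra maps in the quantum setting, its invariants form a von Neumann algebra:
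\[\{f\in\Li(K_q)\mid (\id\otimes p_2)\Delta(f)=(\id\otimes p_1)\Delta^{\mathrm{op}}(f)\}.\]
For $H=K$ and $j_1=j_2=\id$, this would be the commutative algebra generated by the characters. For Belavin--Drinfeld data, we prove that it is a \emph{type $I$-factor}. For instance, this applies to the functions on $U_q(n)$ which are invariant under conjugation by $U_q(n-1)$ and under left translation by the remaining circle.\\

\noindent No special functions enter the proof. We use the conjugation to remove pieces from a reduced word for $w_{\Pi}$, while $H$ shrinks through a chain of Levi subgroups. By nilpotency, the chain ends at a torus. This is an operator algebraic version of the induction of B\'edard and Lusztig (\cite{Bed},\cite{Lus}), whose Poisson geometric counterparts appear in \cite{Yak} and \cite{EL}. For the empty triple there is nothing to remove, and the factor is the one underlying the construction in \cite{DeC4}. Our category of class functions is a twisted form of the annular category of \cite{GJ} and \cite{NY}, and the second point of Theorem \ref{TheoMain} is modelled on results for fusion categories in \cite{ENO}.\\

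\emph{Contents of the paper}\\

\noindent The \emph{first section} collects the results from the literature which we need. In the \emph{second section}, we show that the twisted class functions form a type $I$-factor. The \emph{third section} equips this factor with a coaction and constructs $G_q^{\tau,\phi}$. The dual quantum group is identified in the \emph{fourth section}, and the \emph{fifth section} treats coamenability. \emph{Appendix \ref{ApA}} deals with Cartan parameters and the Manin triple, and \emph{Appendix \ref{ApB}} with semisimple groups.\\

\emph{Conventions and notations}\\

\noindent Hilbert spaces are separable. Coactions are normal, unital and faithful. We write $M=\Li(K_q)$, with Haar state $h$ and GNS vector $\xi\in\Lt(K_q)$.\\

\noindent A representation of a compact quantum group $\mathbb{H}$ is a unitary $Y\in B(\sK_Y)\vt\Li(\mathbb{H})$ with $(\id\otimes\Delta)Y=Y_{12}Y_{13}$. The tensor product $Y_{13}Y'_{23}$ is written $YY'$. Tensor factors are recognized by their names, so that flips and amplifications are mostly suppressed. In particular, the leg created by a coaction is written last, for left as well as for right coactions.

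\section{Projective corepresentations and Schubert cells}

\noindent We begin with the reflection technique, in its version for right coactions. See \cite{DeC3}, Propositions 3.6 and 3.7, which rest on \cite{DeC2}, or the summary in the first section of \cite{DeC1}.

\begin{Prop}\label{PropRefl} Let $(\cW,\Delta_{\cW})$ be the von Neumann bialgebra of a locally compact quantum group, with $\cW\subseteq B(\sH)$. Let $\Theta:B(\sK)\rightarrow B(\sK)\vt\cW$ be a coaction. Choose matrix units $e_{ij}$ in $B(\sK)$, put $\mathscr{I}=\Theta(e_{00})(\sK\otimes\sH)$, and consider the unitary
\[\mathcal{G}:\sK\otimes\sH\rightarrow\sK\otimes\mathscr{I}:\eta\mapsto\sum_i e_i\otimes\Theta(e_{0i})\eta.\]
Then the commutant of $\cW'$ on $\mathscr{I}\oplus\sH$ has a unique comultiplication which extends $\Delta_{\cW}$, satisfies $(\id\otimes\Delta)\mathcal{G}=\mathcal{G}_{13}\mathcal{G}_{12}$, and makes it a linking weak von Neumann bialgebra. Its corner $(P,\Delta_P)$ on $\mathscr{I}$ is again the von Neumann bialgebra of a locally compact quantum group.
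\end{Prop}

\noindent In terms of modules, $P$ is the algebra of bounded natural endomorphisms of the functor
\begin{equation}\label{EqF}
F(\sH)=\Theta(e_{00})(\sK\otimes\sH)
\end{equation}
on normal $\cW$-modules. The coaction property gives unitaries $F(\sH_1)\otimes F(\sH_2)\cong F(\sH_1\otimes\sH_2)$, and these induce $\Delta_P$.\\

\noindent Next, let $\mathbb{H}$ be a compact quantum group. Its two regular representations $V$ and $W$ on $\Lt(\mathbb{H})$ satisfy
\[V(a\otimes1)V^*=\Delta(a),\qquad W^*(a\otimes1)W=\Delta^{\mathrm{op}}(a).\]
For a representation $Z$ of $\mathbb{H}$, let $\check{Z}$ be the same unitary, with its second leg acting on the space $\Lt(\mathbb{H})$ of $V$ and $W$. The two formulas above give the absorption rules
\begin{equation}\label{EqFell}
\check{Z}\,W\,\check{Z}^*=WZ,\qquad \check{Z}^*\,V\,\check{Z}=ZV.
\end{equation}
We also use that for any coaction $\delta:N\rightarrow N\vt\Li(\mathbb{H})$,
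\begin{equation}\label{EqImage}
\delta(N)=\{z\in N\vt\Li(\mathbb{H})\mid(\delta\otimes\id)z=(\id\otimes\Delta)z\},
\end{equation}
and similarly for left coactions (see \cite{Vae}, section 2).\\

\noindent Finally, we recall the representation theory of $\mathcal{O}(K_q)$. Write $\pi*\pi'=(\pi\otimes\pi')\Delta$. A simple root $\alpha$ gives a representation $\pi_{\alpha}$ on $l^2(\mathbb{N})$, through the quantum $SU(2)$ subgroup at $\alpha$. For a reduced word $w=s_{\alpha_1}\cdots s_{\alpha_k}$, put $\pi_w=\pi_{\alpha_1}*\cdots*\pi_{\alpha_k}$, acting on $\sF_w=l^2(\mathbb{N})^{\otimes k}$. Let $\pi_T:\mathcal{O}(K_q)\rightarrow\Li(T)$ be restriction to the torus, and $\chi_t$ evaluation at $t\in T$.

\begin{Prop}\label{PropSoi} \emph{(\cite{LS},\cite{RY})}
\begin{enumerate}
\item The representation $\pi_w$ is irreducible, and up to unitary equivalence it depends only on $w$. The image of $\pi_T*\pi_w$ generates $\Li(T)\vt B(\sF_w)$.
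\item There is a unitary representation $D$ of $T$ on $\sF_w$ with $\pi_w*\chi_t=\Ad(D_t)\circ(\chi_{w(t)}*\pi_w)$.
\item The representation $\pi_T*\pi_{w_{\Pi}}$ is quasi-equivalent to the GNS representation of $h$.
\end{enumerate}
\end{Prop}

\noindent These facts are usually stated for simply connected $K$. They hold for every compact connected Lie group, since such a group is the quotient of the product of a simply connected group and a torus by a finite central subgroup, which only acts on the factor $\Li(T)$. So we may apply them to $H$, and to the Levi subgroups $K_J\supseteq T$ for $J\subseteq\Pi$.

\begin{Not}\label{NotM} We write $M_w$ for the von Neumann algebra generated by $\mathcal{O}(K_q)$ in the representation $\pi_T*\pi_w$, or equivalently $\pi_w*\pi_T$.
\end{Not}

\noindent Thus $M_{w_J}=\Li(K_{J,q})$. If $w=w'w''$ and the lengths add, then $\Delta$ induces isomorphisms
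\begin{equation}\label{EqSplit}
M_w\cong M_{w'}\vt B(\sF_{w''}),\qquad M_w\cong B(\sF_{w'})\vt M_{w''}.
\end{equation}
If $w^{-1}\alpha<0$ for all $\alpha\in J$, we can take $w'=w_J$, and so $\Delta$ induces a left coaction of $K_{J,q}$ on $M_w$. If $w\alpha<0$ for all $\alpha\in J$, it similarly induces a right coaction. Left and right coactions of this form commute, and they can be restricted along morphisms of compact quantum groups.

\section{On the twisted class functions of $K_q$}\label{SecClass}

\begin{Def}\label{DefClass} Let $\mathbb{H}$ be a compact quantum group, with a left coaction $\delta_l$ and a commuting right coaction $\delta_r$ on a von Neumann algebra $N$. For representations $Y,Y'$ of $\mathbb{H}$, the space of \emph{class functions} from $Y$ to $Y'$ is
\[\cT_{\mathbb{H},N}(Y,Y')=\{f\in B(\sK_Y,\sK_{Y'})\vt N\mid Y'\delta_r(f)=\delta_l(f)Y\}.\]
\end{Def}

\noindent These spaces are closed under products and adjoints, so they form a W$^*$-category. We abbreviate the von Neumann algebra $\cT_{\mathbb{H},N}(Y,Y)$ to $\cT_{\mathbb{H},N}(Y)$. When $\mathbb{H}=H_q$ and $N=M$, with $\delta_l$ induced by $p_1$ and $\delta_r$ by $p_2$, we simply write $\cT$.

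\begin{Theorem}\label{TheoFactor} For each representation $Y$ of $H_q$, we have
\[\cT(Y)\cong B(\sK_Y\otimes\sF_x).\]
\end{Theorem}

\noindent The proof uses two lemmas. Let $\mathbb{H}'\subseteq\mathbb{H}$ be a closed quantum subgroup, and let $N$ carry a left $\mathbb{H}$-coaction $\delta_l$ and a commuting right $\mathbb{H}'$-coaction $\delta_r$. With $\Delta'$ the left translation coaction of $\mathbb{H}'$ on $\Li(\mathbb{H})$, put
\[\mathrm{Ind}(N)=\{z\in N\vt\Li(\mathbb{H})\mid(\delta_r\otimes\id)z=(\id\otimes\Delta')z\}.\]
It has the commuting $\mathbb{H}$-coactions $\delta_l\otimes\id$ and $\id\otimes\Delta$.

\begin{Lem}\label{LemInd} For a representation $Y$ of $\mathbb{H}$, we have $\cT_{\mathbb{H},\mathrm{Ind}(N)}(Y)\cong\cT_{\mathbb{H}',N}(Y|_{\mathbb{H}'})$.
\end{Lem}

\begin{proof} The formula $\gamma(g)=Y^*\delta_l(g)Y$ defines a left coaction of $\mathbb{H}$ on $B(\sK_Y)\vt N$, which commutes with $\delta_r$. Let $\gamma'$ be its restriction to $\mathbb{H}'$.

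An element $f\in B(\sK_Y)\vt N\vt\Li(\mathbb{H})$ lies in $\cT_{\mathbb{H},\mathrm{Ind}(N)}(Y)$ if and only if it satisfies two conditions. The first is the condition in Definition \ref{DefClass}, which says that applying $\Delta$ to the last leg of $f$ has the same effect as applying $\gamma$ to the first two. By (\ref{EqImage}), this means that $f=\gamma(g)$ for a unique $g$. The second is the condition defining $\mathrm{Ind}(N)$. For $f=\gamma(g)$, its two sides are
\[(\delta_r\otimes\id)\gamma(g)=(\gamma\otimes\id)\delta_r(g),\qquad(\id\otimes\Delta')\gamma(g)=(\gamma\otimes\id)\gamma'(g).\]
They agree if and only if $\delta_r(g)=\gamma'(g)$, that is, if and only if $g\in\cT_{\mathbb{H}',N}(Y|_{\mathbb{H}'})$. So $\gamma$ restricts to the required isomorphism.
\end{proof}

\begin{Not} For $n\geq0$, put
\[A_n=\{\alpha\in\Pi_1\mid\alpha,\tau\alpha,\ldots,\tau^n\alpha\in\Pi_1\},\qquad J_n=x^{-1}\tau A_n\subseteq S,\qquad v_n=xw_{J_n}.\]
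Let $\mathbb{H}_n\subseteq H_q$ be the Levi quantum subgroup with nodes $A_n$.
\end{Not}

\noindent Then $\mathbb{H}_0=H_q$ and $v_0=w_{\Pi}$. By nilpotency, $\mathbb{H}_n=T$ and $v_n=x$ for large $n$. As $x$ maps $S$ to positive roots, we have $\ell(xw)=\ell(x)+\ell(w)$ for all $w$ in the Weyl group of $S$.

\begin{Lem}\label{LemWeyl} For $\alpha\in A_n$, the roots $v_n^{-1}\alpha$ and $v_{n+1}^{-1}\alpha$ are negative.
\end{Lem}

\begin{proof} Suppose first that $\alpha\notin\Pi_2$. Then $-w_{\Pi}\alpha$ is a simple root outside $S$. Hence $x^{-1}\alpha=w_Sw_{\Pi}\alpha$ is a negative root outside the span of $S$, and it stays negative under the Weyl group of $S$.

Otherwise $\alpha=\tau\beta$ with $\beta\in\Pi_1$, and $\alpha\in A_n$ means precisely that $\beta\in A_{n+1}$. So $x^{-1}\alpha\in J_{n+1}\subseteq J_n$, and both $w_{J_{n+1}}$ and $w_{J_n}$ make this root negative.
\end{proof}

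\begin{proof}[Proof (of Theorem \ref{TheoFactor})] By Lemma \ref{LemWeyl} and the remarks following Notation \ref{NotM}, the map $p_1$ induces left coactions of $\mathbb{H}_n$ on both $M_{v_n}$ and $M_{v_{n+1}}$. The map $p_2$ induces a right coaction of $\mathbb{H}_n$ on $M_{v_n}$. Form $\mathrm{Ind}(M_{v_{n+1}})$ with respect to $\mathbb{H}_{n+1}\subseteq\mathbb{H}_n$. We claim that $(\id\otimes p_2)\Delta$ induces an isomorphism
\begin{equation}\label{EqStep}
M_{v_n}\cong\mathrm{Ind}(M_{v_{n+1}}).
\end{equation}

Put $y=w_{J_{n+1}}w_{J_n}$. Then $w_{J_n}=w_{J_{n+1}}y$ and $v_n=v_{n+1}y$, and in both products the lengths add. Identify the nodes of $\mathbb{H}_n$ with $J_n$ by means of $j_2$. By (\ref{EqSplit}) for $\mathbb{H}_n$,
\[\Li(\mathbb{H}_n)\cong\Li(\mathbb{H}_{n+1})\vt B(\sF_y),\]
and left translation by $\mathbb{H}_{n+1}$ becomes $\Delta\otimes\id$. So by (\ref{EqImage}),
\[\mathrm{Ind}(M_{v_{n+1}})\cong\delta_r(M_{v_{n+1}})\vt B(\sF_y).\]
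The composite of $p_2$ with the representation $\pi_y$ of $\mathcal{O}(H_q)$ is the representation $\pi_y$ of $\mathcal{O}(K_q)$. Hence, under the last identification, $(\id\otimes p_2)\Delta$ is the isomorphism $M_{v_n}\cong M_{v_{n+1}}\vt B(\sF_y)$ of (\ref{EqSplit}), followed by $\delta_r\otimes\id$. This proves (\ref{EqStep}).

By coassociativity, (\ref{EqStep}) respects the left and the right coactions of $\mathbb{H}_n$. Lemma \ref{LemInd} now gives
\[\cT_{\mathbb{H}_n,M_{v_n}}(Y)\cong\cT_{\mathbb{H}_{n+1},M_{v_{n+1}}}(Y),\]
where $Y$ is restricted as needed. After finitely many steps, we arrive at $\cT(Y)\cong\cT_{T,M_x}(Y)$.

It remains to compute this last algebra. An element $f$ of $B(\sK_Y)\vt M_x$ is a bounded measurable function from $T$ to $B(\sK_Y\otimes\sF_x)$. By Proposition \ref{PropSoi}, it is a class function if and only if, for each $s\in T$ and almost all $t\in T$,
\[\Ad(Y_s\otimes D_{j_2(s)})\big(f(x(j_2(s))\,t)\big)=f(j_1(s)\,t).\]
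Since $j_1-xj_2$ is the identity on $\Lambda$, this can be rewritten as
\begin{equation}\label{EqTorus}
f(st)=\Ad(Y_s\otimes D_{j_2(s)})(f(t)).
\end{equation}
The solutions are the functions $t\mapsto\Ad(Y_t\otimes D_{j_2(t)})(b)$, with $b\in B(\sK_Y\otimes\sF_x)$ arbitrary.
\end{proof}

\section{The reflected quantum group}\label{SecRefl}

\noindent We now let the representations of $G_q$ act on the category $\cT$. We call a representation $\sH=(\pi,Z)$ \emph{normal} if it comes from a normal representation of $\cW$. In this case $\pi$ extends to a normal representation of $M$.

\begin{Lem}\label{LemRho} For a normal representation $\sH=(\pi,Z)$ of $G_q$, the formulas
\[\rho_{\sH}(Y)=YZ,\qquad\rho_{\sH}(f)=(\id\otimes\pi)\Delta(f)\]
define a faithful normal $^*$-functor $\rho_{\sH}:\cT\rightarrow\cT$, and $\rho_{\sH_1}\rho_{\sH_2}=\rho_{\sH_1\otimes\sH_2}$.
\end{Lem}

\noindent Here $\Delta$ is applied to the $M$-leg of $f$. As in the Introduction, $Z$ is restricted to $H_q$ through $p_2$.

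\begin{proof} Denote iterated coproducts of $f$ by listing the legs in their order, so that $\rho_{\sH}(f)=f[K,\pi]$. An $H$-leg to the left of $K$ is obtained through $p_1$, and one to the right through $p_2$. Applying $(\id\otimes\pi)\Delta$ to the condition $f\in\cT(Y,Y')$ gives
\[Y'f[K,\pi,H]=f[H,K,\pi]\,Y.\]
By (\ref{EqYD}) and normality, $Zf[K,H,\pi]=f[K,\pi,H]Z$. Together these give
\[Y'Z\,f[K,H,\pi]=f[H,K,\pi]\,YZ,\]
which says that $\rho_{\sH}(f)\in\cT(YZ,Y'Z)$. The remaining assertions are clear from coassociativity and Definition \ref{DefG}.
\end{proof}

\noindent A class function of the form $b\otimes1$ is the same thing as an $H_q$-intertwiner $b$. So $\cM$ is a subcategory of $\cT$, and we call its morphisms the \emph{constant} ones.

\begin{Prop}\label{PropCoact} Let $W$ be the regular representation of $H_q$, and $\sH=(\pi,Z)$ the regular representation of $G_q$. Then
\[\Theta(f)=\check{Z}^*\rho_{\sH}(f)\check{Z}\]
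defines a coaction of $(\cW,\Delta_{\cW})$ on the type $I$-factor $\cT(W)$.
\end{Prop}

\begin{proof} By (\ref{EqFell}), $\check{Z}$ is a constant unitary from the multiple $W\otimes1_{\sH}$ to $WZ$. Hence $\Theta(f)\in\cT(W)\vt B(\sH)$. The $\sH$-legs of $\check{Z}$ and $\rho_{\sH}(f)$ lie in $\cW$, so in fact $\Theta(f)\in\cT(W)\vt\cW$. Clearly $\Theta$ is a faithful normal unital $^*$-homomorphism. With two copies of $\sH$, we have
\[(\Theta\otimes\id)\Theta(f)=\check{Z}_1^*\check{Z}_2^*\,f[K,\pi_1,\pi_2]\,\check{Z}_2\check{Z}_1,\]
and this equals $(\id\otimes\Delta_{\cW})\Theta(f)$ by Definition \ref{DefG}. That $\cT(W)$ is a type $I$-factor is Theorem \ref{TheoFactor}.
\end{proof}

\begin{Def} Let $(P,\Delta_P)$ be obtained from $\Theta$ by Proposition \ref{PropRefl}. We denote by $G_q^{\tau,\phi}$ the locally compact quantum group with group von Neumann algebra $(P,\Delta_P)$.
\end{Def}

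\noindent This establishes the first point of Theorem \ref{TheoMain}.

\section{Identification of the dual quantum group}

\noindent Let $\bT$ be the category obtained from $\cT$ by adjoining the ranges of all projections. By Theorem \ref{TheoFactor}, applied to direct sums, $\bT$ is equivalent to the category of Hilbert spaces. We take the range of a minimal projection of $\cT(W)$ as its simple object. By the definition of $\Theta$, the functor $\rho_{\sH}$ then becomes tensoring with the Hilbert space $F(\sH)$ of (\ref{EqF}).

\begin{Def} An \emph{equivariant functor} is a normal $^*$-functor $\Psi:\bT\rightarrow\bT$, together with unitaries $c_{\sH}:\Psi\rho_{\sH}\rightarrow\rho_{\sH}\Psi$ for normal $\sH$. These are required to be natural in the object and in $\sH$, and to satisfy $c_{\sH_1\otimes\sH_2}=\rho_{\sH_1}(c_{\sH_2})\,c_{\sH_1}$.
\end{Def}

\noindent A normal $^*$-endofunctor of the category of Hilbert spaces is given by tensoring with a Hilbert space $\sE$. The $c_{\sH}$ are then unitaries on $\sE\otimes F(\sH)$, natural in $\sH$, so they form a unitary in $B(\sE)\vt P$. The last condition is the corepresentation identity. Thus \emph{equivariant functors are the same as unitary corepresentations of $(P,\Delta_P)$}, with composition corresponding to the tensor product. These are by definition the unitary representations of the dual of $G_q^{\tau,\phi}$. We have to compare them with bimodule endofunctors of $\cM$.

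\subsection{Generators for the category of class functions}

\noindent Let $u$ be a finite-dimensional representation of $K_q$, and $Y\in\cM$. The matrix $u$ itself, amplified by $\sK_Y$, is a unitary class function
\[u_Y\in\cT(Yu,uY).\]
These unitaries are natural with respect to intertwiners in $u$ and in $Y$, and
\begin{equation}\label{EqRules}
(uv)_Y=u_{vY}\,v_{Yu},\qquad\rho_{\sH}(u_Y)=u_{YZ}\,u^{\pi}.
\end{equation}
Here $u^{\pi}=(\id\otimes\pi)u$, which is a $K_q$-intertwiner from $uZ$ to $Zu$ by (\ref{EqYD}).

For irreducible $u$, choose a non-zero intertwiner $R:1\rightarrow\bar{u}u$, and put
\[g_u=u_{Y\bar{u}}(1\otimes R)\in\cT(Y,uY\bar{u}).\]
This is a column whose entries form a basis of the coefficient space of $u$.

\begin{Lem}\label{LemGen} The elements of $\cT(Y,Y')$ whose $M$-leg lies in the coefficient space of $u$ are precisely the $bg_u$ with $b\in\cM(uY\bar{u},Y')$, and $b$ is unique. As $u$ varies, these elements span a $\sigma$-weakly dense subspace. The map $\id\otimes h$ is a faithful normal expectation of $\cT$ onto $\cM$.
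\end{Lem}

\begin{proof} Any element of $B(\sK_Y,\sK_{Y'})\vt M$ with such an $M$-leg equals $bg_u$ for a unique bounded operator $b$. Write $\tilde{Y}=uY\bar{u}$. Then $bg_u$ is a class function if and only if $(Y'b-b\tilde{Y})\delta_r(g_u)=0$. The coefficients of $u$ are linearly independent and the transpose of $(\id\otimes p_2)u$ is invertible, so this is equivalent to $Y'b=b\tilde{Y}$.

The Peter--Weyl projections of $M$ commute with $\delta_l$ and $\delta_r$, hence preserve class functions. Taking the trivial representation gives the last assertion.

For the density, we may assume that $Y=Y'$ is finite-dimensional. With respect to the faithful state $\mathrm{tr}\otimes h$, the GNS space of $\cT(Y)$ is the orthogonal sum of its finite-dimensional Peter--Weyl components. The adjoint operation intertwines the projections for $u$ and $\bar{u}$. So these projections commute with the modular operator, and each component is invariant under the modular group. By Takesaki's theorem, the von Neumann algebra which they generate is the range of a state-preserving expectation. As it has the same GNS space, it equals $\cT(Y)$.
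\end{proof}

\begin{Prop}\label{PropExt} Each $\Phi\in\Rep(L_q)$ extends to an equivariant functor $\tilde{\Phi}$, and $\Phi\mapsto\tilde{\Phi}$ is a tensor functor.
\end{Prop}

\begin{proof} Let $\tilde{\Phi}$ agree with $\Phi$ on constants, and let $\tilde{\Phi}(u_Y)$ be the composite
\[\Phi(Yu)\cong\Phi(Y)u\xrightarrow{\;u_{\Phi(Y)}\;}u\Phi(Y)\cong\Phi(uY).\]
This prescribes $\tilde{\Phi}(bg_u)$. Products and adjoints of elements $bg_u$ are brought back to sums of such elements by using only the naturality of the $u_Y$ and the first rule in (\ref{EqRules}). The unitaries $\tilde{\Phi}(u_Y)$ obey the same rules. So $\tilde{\Phi}$ is a $^*$-functor on the dense subcategory of Lemma \ref{LemGen}, and
\[(\id\otimes h)\circ\tilde{\Phi}=\Phi\circ(\id\otimes h).\]
Consequently, if $\omega$ is a faithful normal state on $\cM(\Phi Y,\Phi Y)$, then the faithful normal state $\omega\otimes h$ pulls back under $\tilde{\Phi}$ to a normal state on $\cT(Y)$. Comparing GNS representations, we see that $\tilde{\Phi}$ extends to a normal functor on $\cT$, and hence on $\bT$.

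For $c_{\sH}$ we take the structure map $\Phi(YZ)\cong\Phi(Y)Z$, defined for infinite-dimensional $Z$ by direct sums. It is natural for constants. It is natural for the $u_Y$ by the second rule in (\ref{EqRules}), as $u^{\pi}$ is a $K_q$-intertwiner. So $\tilde{\Phi}$ is equivariant. Compatibility with composition and with natural transformations is clear on the generators.
\end{proof}

\subsection{Every equivariant functor is obtained in this way}

\noindent Let $\sH_0$ be the representation of $G_q$ on $\Lt(K_q)$ for which $\pi$ is the GNS representation and $Z=VW$. It is the quasi-regular representation for the compact open quantum subgroup $K_q$, so it is normal. The vector $\xi$ is $K_q$-invariant, and we view it as a $K_q$-intertwiner $\mathbb{C}\rightarrow\sH_0$. Note that
\begin{equation}\label{EqHaar}
\xi^*\rho_{\sH_0}(f)\xi=(\id\otimes h)f.
\end{equation}
In this subsection, representations of $G_q$ are either normal or equal to the trivial representation $\mathbb{C}$, for which $\rho$ and $c$ are identities.

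\begin{Lem}\label{LemLift} Let $b:\sH\rightarrow\sH'$ be a $K_q$-intertwiner between representations of $G_q$. There is a $G_q$-intertwiner $\tilde{b}:\sH\otimes\sH_0\rightarrow\sH'\otimes\sH_0$ with
\[\tilde{b}(1\otimes\xi)=(1\otimes\xi)b,\qquad(1\otimes\xi^*)\tilde{b}=b(1\otimes\xi^*).\]
\end{Lem}

\begin{proof} The map $U_{\pi}:\eta\otimes a\xi\mapsto(\pi\otimes\id)\Delta(a)(\eta\otimes\xi)$ is a unitary which fixes $\sH\otimes\xi$ pointwise. So $\tilde{b}=U_{\pi'}(b\otimes1)U_{\pi}^*$ satisfies the two identities and intertwines $\mathcal{O}(K_q)$. It intertwines $K_q$ on the subspace $\sH\otimes\xi$, which is cyclic for $\mathcal{O}(K_q)$. By (\ref{EqYD}), it then intertwines $K_q$ everywhere.
\end{proof}

\noindent Fix an equivariant functor $(\Psi,c)$. For $Y,Y'\in\cM$ and $f\in\bT(Y',\Psi Y)$, put
\[f_{\sH}=c_{\sH}^*\,\rho_{\sH}(f)\in\bT(Y'Z,\Psi(YZ)).\]
Then $(f_{\sH_2})_{\sH_1}=f_{\sH_1\otimes\sH_2}$. For a $G_q$-intertwiner $b:\sH\rightarrow\sH'$ between normal representations, we have
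\begin{equation}\label{EqFlat}
f_{\sH'}\,b=\Psi(b)\,f_{\sH}.
\end{equation}
We call $f$ \emph{flat} if (\ref{EqFlat}) holds for all $K_q$-intertwiners $b$. If $f$ and $f'$ are flat, then taking $b=\xi$ and using (\ref{EqHaar}) shows that $f^*f'$ is constant.

\begin{Lem}\label{LemFlat} For each $Y\in\cM$, there exist $\Phi(Y)\in\cM$ and a flat unitary $w:\Phi(Y)\rightarrow\Psi(Y)$.
\end{Lem}

\begin{proof} For $f\in\bT(Y',\Psi Y)$, put $E(f)=\Psi(\xi^*)f_{\sH_0}\xi$. Then
\[E(f)_{\sH}=\Psi(1_{\sH}\otimes\xi^*)\,f_{\sH\otimes\sH_0}\,(1_{\sH}\otimes\xi).\]
Applying (\ref{EqFlat}) to the intertwiner $\tilde{b}$ of Lemma \ref{LemLift}, we find that $E(f)$ is flat.

Choose a maximal family of flat isometries into $\Psi(Y)$, with irreducible sources in $\cM$ and with orthogonal ranges. Their sum is a flat isometry $w:\Phi(Y)\rightarrow\Psi(Y)$. If $f$ is flat, then so is $f-w(w^*f)$, and this vanishes by maximality. So the range of $w$ contains the range of each flat morphism.

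To see that $w$ is unitary, let $f\in\bT(Y',\Psi Y)$ satisfy $w^*f=0$. We must show that $f=0$. For any class function $g$ with target $Y'$, the flatness of $w$ gives
\[w^*E(fg)=\xi^*\rho_{\sH_0}(w^*fg)\xi=0.\]
As $E(fg)$ is flat, it is zero. Take for $g$ the rows $g_u^*$. Their entries span $\mathcal{O}(K_q)$, and $\Delta(\mathcal{O}(K_q))(\Lt(K_q)\otimes\xi)$ is total in $\Lt(K_q)\otimes\sH_0$. So the operators $\rho_{\sH_0}(g)\xi$ have jointly dense range, and we get $\Psi(\xi^*)f_{\sH_0}=0$.

Now let $\sH$ be the regular representation. Applying $\rho_{\sH}$ and using (\ref{EqFlat}), we obtain
\[\Psi((1_{\sH}\otimes\xi^*)b)\,f_{\sH\otimes\sH_0}=0\]
for every $b$ in the commutant of $\cW$ on $\sH\otimes\sH_0$. By invariance of the Haar weight, $(\id\otimes\omega_{\xi})\Delta_{\cW}$ is faithful, where $\omega_{\xi}$ is the vector state of $\xi$. Hence $\sH\otimes\xi$ is separating for $\cW$, and cyclic for its commutant. Since $\Psi$ is normal, it follows that $f_{\sH\otimes\sH_0}=0$, and so $f=0$.
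\end{proof}

\begin{proof}[Proof (of Theorem \ref{TheoMain}, second point)] We show that the functor in Proposition \ref{PropExt} is an equivalence.

Let $(\Psi,c)$ be an equivariant functor. Transporting it along the unitaries of Lemma \ref{LemFlat}, we may assume that $\Psi(Y)=\Phi(Y)\in\cM$ for all $Y\in\cM$, and that the identity of $\Phi(Y)$ is flat. The flat morphisms are then exactly the constant ones, and $c_{\sH}$ is natural with respect to \emph{all $K_q$-intertwiners}. We check that the rest of the structure is constant.

If $b$ is constant, then $\Psi(b)_{\sH}=\Psi(b\otimes1)c_{\sH}^*$, so $\Psi(b)$ is flat. Hence $\Psi$ restricts to a normal $^*$-functor $\Phi$ on $\cM$.

Next, $(c_{\sH}^*)_{\sH'}=c^*_{\sH'\otimes\sH}$, so $c_{\sH}^*$ is flat. Each representation $u$ of $K_q$ is contained in a normal representation of $G_q$. By naturality, we obtain well-defined constant unitaries $c_u:\Phi(Yu)\rightarrow\Phi(Y)u$, which make $\Phi$ a right module functor.

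Finally, put
\[l_u=\Psi(u_Y)\,c_u^*\,u_{\Phi(Y)}^*:u\Phi(Y)\rightarrow\Phi(uY).\]
When we compute $(l_u)_{\sH}$ with the second rule in (\ref{EqRules}), the two factors $u^{\pi}$ cancel, because $c$ is natural for the $K_q$-intertwiner $u^{\pi}$. What remains is
\[(l_u)_{\sH}=\Psi(u_{YZ})\,c_{Zu}^*\,u_{\Phi(Y)Z}^*.\]
This is natural in $Z$, so $l_u$ is flat. The same formula expresses that $l$ commutes with the right module structure, and $l$ is multiplicative in $u$ by the first rule in (\ref{EqRules}). Thus $\Phi\in\Rep(L_q)$. By construction, $\Psi$ and $\tilde{\Phi}$ agree on the generators, so they are equal.

It remains to consider morphisms. Let $\eta:\tilde{\Phi}\rightarrow\tilde{\Phi}'$ be a natural transformation compatible with the equivariance data. Then $(\eta_Y)_{\sH}=\eta_{YZ}c_{\sH}^*$ is natural in $Z$, so $\eta_Y$ is constant. Compatibility with $c$ and naturality for the $u_Y$ say precisely that $\eta$ is a morphism of bimodule functors.
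\end{proof}

\section{Failure of coamenability}

\begin{proof}[Proof (of Theorem \ref{TheoMain}, third point)] Assume that $G_q^{\tau,\phi}$ is coamenable. Then $(P,\Delta_P)$ has a two-sided invariant mean \cite{BT}. Let $(\Psi,c)$ be an equivariant functor, given by a corepresentation on $\sE$. Averaging a normal state with the mean, we obtain a state $\omega$ on $B(\sE)$ such that $(\omega\otimes\id)(c^*(b\otimes1)c)=\omega(b)1$ for all $b\in B(\sE)$. Slicing with $\omega$ gives unital maps
\[\Omega:\bT(\Psi Y,\Psi Y')\rightarrow\cT(Y,Y')\]
which satisfy
\begin{equation}\label{EqOmega}
\Omega(\Psi(g)f\Psi(g'))=g\,\Omega(f)\,g',\qquad\Omega(c_{\sH}^*\rho_{\sH}(f)c_{\sH})=\rho_{\sH}(\Omega(f)).
\end{equation}

We apply this to $\Psi=\tilde{\Phi}$ for the following $\Phi$. Let $\Phi(Y)$ be the representation $V_{24}W_{34}$ of $H_q$ on $\sK_Y\otimes\Lt(H_q)\otimes\Lt(H_q)$, so that $\sK_Y$ is only a multiplicity space. The two rules in (\ref{EqFell}) make $\Phi$ a bimodule functor, with structure maps which act trivially on $\sK_Y$. Every $b\in B(\sK_Y)$ is an endomorphism of $\Phi(Y)$, and we write $\Omega_Y(b)\in\cT(Y)$ for its image under $\Omega$.

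The second identity in (\ref{EqOmega}) gives $\rho_{\sH}(\Omega_Y(b))=\Omega_{YZ}(b\otimes1)$. Take $\sH=\sH_0$ and compress by $\xi$. By (\ref{EqHaar}) and the first identity in (\ref{EqOmega}), we find that $\Omega_Y(b)$ is constant. It follows that
\[\Omega_{Yu}(b\otimes1)=\Omega_Y(b)\otimes1\]
for all representations $u$ of $K_q$. Conjugating with $\tilde{\Phi}(u_Y)$ on the left hand side and with $u_Y$ on the right hand side, we also get
\[\Omega_{uY}(1\otimes b)=1\otimes\Omega_Y(b).\]

Suppose now that $\Pi_1\neq\emptyset$. Let $Y$ be the $q$-analogue of the adjoint representation of a simple factor of $H$. It is irreducible and self-conjugate. It occurs in the restriction of the adjoint representation of $K_q$ along $p_1$, as well as along $p_2$. So the last two identities remain valid with $Y$ in the place of $u$. Let $R:1\rightarrow YY$ be an isometric intertwiner. Since $\Omega_Y(b)$ is a scalar, compressing both identities by $R$ gives
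\[R^*(b\otimes1)R=\Omega_Y(b)=R^*(1\otimes b)R,\qquad\textrm{for all }b\in B(\sK_Y).\]
The two outer states have densities proportional to $Q_Y$ and $Q_Y^{-1}$, where $Q_Y$ is the Woronowicz matrix of $Y$. Hence $Q_Y$ is scalar, which is false for $0<q<1$.
\end{proof}

\appendix

\section{On Cartan parameters and the Manin triple}\label{ApA}

\begin{Lem}\label{LemPhi} Assume that $K$ has connected center and simply connected derived group. Then every Belavin--Drinfeld triple has an integral Cartan parameter.
\end{Lem}

\begin{proof} The assumptions mean that the simple coroots are part of a basis of $\Lambda$, and the simple roots part of a basis of the dual lattice. For $\alpha\in\Pi_1$, replace $\alpha^{\vee}$ by $e_{\alpha}=\alpha^{\vee}-(\tau\alpha)^{\vee}$, and $\alpha$ by $f_{\alpha}=\alpha-\tau\alpha$. By nilpotency these substitutions are unitriangular, so we again have bases $(e_k)$ and $(f_i)$.

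An endomorphism $\phi$ is the same as an integer matrix $(f_i(\phi e_k))_{i,k}$. The conditions (\ref{EqPhi}) prescribe the columns and the rows indexed by $\Pi_1$:
\[f_i(\phi e_{\beta})=f_i(\beta^{\vee}),\qquad f_{\alpha}(\phi e_k)=-(\tau\alpha)(e_k).\]
These agree on the overlap because $\alpha(\beta^{\vee})=(\tau\alpha)((\tau\beta)^{\vee})$. The other entries can be chosen freely.
\end{proof}

\noindent Let us also carry out the classical computation referred to in the Introduction. It explains the notation $L_q$, and is not used in the proofs.

Write $\mathfrak{g}=\mathfrak{k}\oplus\mathfrak{a}\oplus\mathfrak{n}$ with $\mathfrak{a}=i\mathfrak{t}$. Give $K\times K$ the standard Poisson structure, with reversed sign on the second factor. Its double is $\mathfrak{g}\oplus\mathfrak{g}$ with the form $\mathrm{Im}(X,X')-\mathrm{Im}(Y,Y')$, and its dual is $(\mathfrak{a}\oplus\mathfrak{n})^2$. The Poisson bivector of $K\times_HK$ vanishes at the base point, whose stabilizer has Lie algebra $\mathfrak{s}=\{(j_1X,j_2X)\}$. The associated Lagrangian subalgebra is therefore $\mathfrak{s}\oplus\mathfrak{s}^{\perp}$, with the annihilator taken in $(\mathfrak{a}\oplus\mathfrak{n})^2$.

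This annihilator can be computed one root space at a time. After conjugating the second summand by a suitable representative of $x$, one finds
\[\mathfrak{l}=(\mathfrak{n}^+_{\Pi_1}\oplus\mathfrak{n}^-_{\Pi_2})+\{(X,\tau X)\mid X\in\mathfrak{g}_{\Pi_1}\}+\mathfrak{v},\]
\[\mathfrak{v}=\{(\phi t,(\phi-1)t)\mid t\in\mathfrak{t}\}+\{((1-\phi^{\mathrm{t}})a,-\phi^{\mathrm{t}}a)\mid a\in\mathfrak{a}\}.\]
Here $\mathfrak{g}_J$ is the semisimple subalgebra with nodes $J$, the $\mathfrak{n}_J^{\pm}$ are the nilradicals of the two opposite parabolic subalgebras of type $J$, and $\phi^{\mathrm{t}}$ is the transpose.

If $\phi+\phi^{\mathrm{t}}=1$, then $\mathfrak{l}$ is complex. It is the dual Lie algebra for the Belavin--Drinfeld $r$-matrix with triple $\tau$ and Cartan part $\phi$, and (\ref{EqPhi}) is the usual linear condition on this Cartan part \cite{BD}. For other $\phi$, only $\mathfrak{v}$ changes. This amounts to twisting the underlying real Lie bialgebra by an element of $\wedge^2_{\mathbb{R}}(\mathfrak{t}\oplus\mathfrak{a})$.

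\section{Semisimple groups}\label{ApB}

\noindent For semisimple $K$, an integral Cartan parameter need not exist. This already happens for the Cremmer--Gervais triple of $SU(3)$. We show here that the existence part of Theorem \ref{TheoMain} still holds for the adjoint group, and that the $r$-matrix can then be taken complex.

Let $K$ be simply connected, with center $C$. We write $G_q/C$ for the quotient of $G_q$ by this finite central subgroup. Its representations are the $(\pi,Z)$ for which $Z$ is trivial on $C$.

\begin{Prop} For every Belavin--Drinfeld triple, there is a linear map $\phi$ on $\mathfrak{t}$ which satisfies (\ref{EqPhi}) and $\phi+\phi^{\mathrm{t}}=1$, and which sends $\Lambda$ into the coweight lattice. For each such $\phi$, the construction of sections \ref{SecClass} and \ref{SecRefl} gives a locally compact quantum group which is a reflection of $G_q/C$.
\end{Prop}

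\begin{proof} Identify $\mathfrak{t}$ with the real span of the roots, and write $d_{\alpha}=(\alpha,\alpha)/2$. Put $e_{\alpha}=\alpha-\tau\alpha$ for $\alpha\in\Pi_1$, and $e_{\alpha}=\alpha$ for the other simple roots. Then the $e_{\alpha}$ form a basis of the root lattice, and the $e_{\alpha}/d_{\alpha}$ a basis of $\Lambda$. We define $\phi$ through the numbers $b_{\alpha\beta}=(e_{\alpha},\phi e_{\beta})$, by setting
\[b_{\alpha\beta}=(e_{\alpha},\beta)\quad\textrm{if }\beta\in\Pi_1,\qquad b_{\alpha\beta}=-(\tau\alpha,e_{\beta})\quad\textrm{if }\alpha\in\Pi_1.\]
As before, these prescriptions are consistent, and they are equivalent to (\ref{EqPhi}). Order the remaining simple roots. For these, put $b_{\alpha\alpha}=d_{\alpha}$, and put $b_{\alpha\beta}=(\alpha,\beta)$ and $b_{\beta\alpha}=0$ when $\alpha<\beta$. In all cases,
\[b_{\alpha\beta}+b_{\beta\alpha}=(e_{\alpha},e_{\beta}),\qquad b_{\alpha\beta}\in d_{\beta}\mathbb{Z},\]
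which are the two other requirements on $\phi$.

Now define $H$, $j_1$ and $j_2$ as in the Introduction, but with the finite index sublattice $\Lambda_H=\Lambda\cap\phi^{-1}\Lambda$ as the cocharacter lattice of $H$. Then $j_1-xj_2$ is a finite covering $T_H\rightarrow T$, with kernel $C_H\cong\Lambda/\Lambda_H$. Since $\phi(\Lambda)$ lies in the coweight lattice, $C_H$ is central in $H$, and both $j_1$ and $j_2$ map it into $C$.

The proof of Theorem \ref{TheoFactor} is unchanged up to (\ref{EqTorus}), where $s$ now runs through $T_H$ and translates $T$ through the covering. For $s\in C_H$, the operator $D_{j_2(s)}$ is scalar, because $j_2(s)$ is central and $\pi_x$ is irreducible. Hence the conclusion of Theorem \ref{TheoFactor} holds for all $Y$ which are trivial on $C_H$.

These $Y$ are preserved by $\rho_{\sH}$ when $\sH$ is a normal representation of $G_q/C$. So Proposition \ref{PropCoact} holds with the regular representations of $H_q/C_H$ and $G_q/C$, and Proposition \ref{PropRefl} applies.
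\end{proof}

\end{document}
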